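# An explicit formula for the spectrum of the quantum Neumann model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express every joint eigenvalue of the quantum Neumann model through equilibria of finitely many charges on a line. The formula converges factorially, with an error bound uniform in the dimension and in the state. We also find the optimal gap of the joint spectrum, determine which levels of equal parities can cross, and compute the splitting of all doublets at strong coupling.

## 1. Introduction.

The motion of a particle on a sphere in a quadratic potential was integrated by Neumann in 1859 [1]. Its extension to $S^{N-1}$ has become a standard example of an integrable system [2]. Avan and Talon showed that the conserved quantities still commute after quantization [3]. Babelon and Talon reduced their joint spectral problem to one differential equation [4], whose semiclassical study was continued by Gurarie [5].

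Actual spectra were obtained by Bellon and Talon [6], who computed thirty-six levels numerically for $N=3$. They start at zero coupling $v$, where the solutions are polynomials, and follow each state by small steps in $v$. Their plots show many crossings, and pairs of levels which merge at large $v$. They later derived expansions at small and large $v$ and refined the WKB rules [7, 8]. More recent algorithms use connection coefficients for $N=3$ [9], or apply to general multiparameter problems [10, 11]. Eisenmann's Newton method [10] aims at a prescribed state, but its global convergence is proved only for certain extreme eigenvalues.

To our knowledge, no formula with a proved error covers all states, couplings and dimensions. Our main purpose is to give one, eq. (14). It is a linear combination of $K$ algebraic expressions, each read off from the minimum of a strictly convex function, and its error decays factorially in $K$. It needs neither an initial guess nor a continuation in $v$. The proof rests on a sharp lower bound for the distance between joint eigenvalues, eq. (13). We also explain the two features of the plots, by a necessary and sufficient condition for two levels of equal parities to cross and by the splitting formula (23).

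Several ingredients have a history. The electrostatic description of zeros is due to Stieltjes [12], and our finite equations are those of Richardson's boson model [13]. The quartic potential we use belongs to a known separable family [14]. Reaching an unsolvable problem as a limit of quasi-exactly solvable ones is an idea developed by Ushveridze [15]; for $N=2$ it is the passage from Ince polynomials to Mathieu functions. What is added here is the uniform control of this limit, which makes extrapolation possible. Our comparison of equilibria is related to the interlacing theorems of Bourget and McMillen [16] and Brändén [17]. For tunneling, the general theory is in [18], and formal expansions for the $N=3$ equation are in [19].

We first describe the model and its separated equation, then the two analytic tools. The formula for the spectrum follows, and we end with crossings and doublets.

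## 2. The Neumann model.

Let $N\ge2$ and $0=a_1<a_2<\dots<a_N=L$. On the unit sphere, in units where $4\hbar^2=1$, the conserved quantities are
$$F_k=v\,x_k^2-\frac14\sum_{l\ne k}\frac{(x_k\partial_l-x_l\partial_k)^2}{a_k-a_l}.\tag{1}$$
Their sum is $v$, and the Hamiltonian is
$$H=\sum_k a_kF_k=-\frac14\Delta+vV,\qquad V=\sum_k a_kx_k^2 .$$
A joint eigenvalue is a vector $f\in\mathbb R^N$, with energy $E=\sum a_kf_k$. We write $|f|$ for its Euclidean norm. For $a=(0,1,y)$, $E$ is the quantity plotted in [6]. We take $v>0$ unless otherwise stated.

Put $A(t)=\prod_k(t-a_k)$ and $I_j=\,]a_j,a_{j+1}[$. The separating coordinates $t_j\in I_j$ are defined by
$$\sum_k\frac{x_k^2}{t-a_k}=\frac{\prod_j(t-t_j)}{A(t)},$$
and the separation of variables [4] is expressed by the identity
$$\sum_k\frac1{t_j-a_k}\,F_k=\frac{\partial^2}{\partial t_j^2}+\frac{A'(t_j)}{2A(t_j)}\frac{\partial}{\partial t_j}.\tag{2}$$

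We shall deform $F_k$ into $F_k+\kappa W_k$, with $W_k=x_k^2(a_k-V)$. The deformed system still separates, since
$$\sum_kW_k=0,\qquad \sum_k\frac{W_k}{t_j-a_k}=-1.\tag{3}$$
The sum $\sum|W_k|$ is at most the standard deviation of the $a_k$ for the probabilities $x_k^2$, hence at most $L/2$. The positive $W_k$ therefore add up to at most $L/4$, and likewise the negative ones in modulus. Thus
$$\sum_kW_k^2\le L^2/8.\tag{4}$$

## 3. The Schrödinger equation.

As in [6], we fix the parities $\sigma_k\in\{0,1\}$ under $x_k\to-x_k$, which define a sector. By (2) and (3), a product $\prod_j\Psi(t_j)$ is a joint eigenfunction of the $F_k+\kappa W_k$, with eigenvalue $g$, when
$$\Psi''+\frac{A'}{2A}\Psi'=(\kappa+q)\Psi,\qquad q=\sum_k\frac{g_k}{t-a_k},\qquad\sum_kg_k=v.\tag{5}$$
In the variable $u=\int dt/\sqrt{|A|}$ this reads $\Psi_{uu}=|A|(\kappa+q)\Psi$. It is a regular Sturm–Liouville problem on each $I_j$, with a Neumann condition at $a_k$ if $\sigma_k=0$ and a Dirichlet condition if $\sigma_k=1$.

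We use Klein's oscillation theorem and the associated expansion theorem [20]. They concern $N-1$ regular Sturm–Liouville problems whose potentials are affine in $N-1$ parameters, when the determinant of the coefficients of the parameters does not vanish in the open product of the intervals. For each $n\in\mathbb Z_{\ge0}^{N-1}$, exactly one real value of the parameters gives solutions with $n_j$ zeros inside the $j$-th interval. The products of these solutions form an orthogonal basis for the weight given by the determinant.

Here the parameters are $g_2,\dots,g_N$, the determinant is of Cauchy type, and the weight is the measure of the sphere. For all real $v$ and $\kappa$, each sector thus has a joint eigenbasis labelled by $n$. We call the eigenvalues $g(n,\kappa)$, so that the Neumann spectrum consists of the $f(n)=g(n,0)$. Different labels have different eigenvalues, since $g$ and $\sigma$ determine $\Psi$. Each $f(n)$ is isolated, since $H$ has compact resolvent. Along a continuous family of eigenvalues the label is constant, because zeros in $u$ are simple and the boundary conditions are fixed.

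Now write $\Psi=\Phi\prod_k|t-a_k|^{\sigma_k/2}$, and set
$$\gamma_k=\sigma_k+\frac12,\qquad\Gamma=\sum_k\gamma_k,\qquad c_k=\sum_{l\ne k}\frac{\sigma_k+\sigma_l+2\sigma_k\sigma_l}{4(a_k-a_l)}.$$
Note that $\Gamma\ge1$ and $\sum c_k=0$. Equation (5) becomes
$$\Phi''+p\,\Phi'=\Big(\kappa+\sum_k\frac{g_k-c_k}{t-a_k}\Big)\Phi,\qquad p=\sum_k\frac{\gamma_k}{t-a_k}.\tag{6}$$
The boundary conditions select the solution holomorphic at each $a_k$, so the pieces of $\Phi$ fit into one entire function [6]. Then $\prod_j\Phi(t_j)$ is an entire function of the elementary symmetric functions of the $t_j$, hence of the $x_k^2$. In particular all eigenfunctions are smooth on the sphere.

For special values of $\kappa$, eq. (6) has elementary solutions. Choose an integer $M\ge|n|=\sum n_j$ and put
$$m=2M+\Gamma,\qquad\lambda=v/m.$$
Consider configurations $z_1>\dots>z_M$ with $n_j$ points in $I_j$ and the other $M-|n|$ on the negative axis. They form a convex set, on which
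$$Y(z)=-2\lambda\sum_iz_i-\sum_{i,k}\gamma_k\log|z_i-a_k|-2\sum_{i<j}\log(z_i-z_j)\tag{7}$$
is strictly convex and tends to $+\infty$ at the boundary and at infinity. Its unique minimum, which we call the equilibrium, satisfies
$$2\lambda+p(z_i)+\sum_{j\ne i}\frac2{z_i-z_j}=0.\tag{8}$$
Take $\Phi=e^{\lambda t}\prod_i(t-z_i)$. By (8), the rational function $(\Phi''+p\Phi')/\Phi$ has no poles at the $z_i$. It equals $\lambda^2+\lambda m/t+O(t^{-2})$ at infinity. Taking its residues at the $a_k$, we see that $\Phi$ solves (6) with $\kappa=\lambda^2$ and $\sum g_k=v$. Therefore
$$g(n,v^2/m^2)=g^{(M)},\qquad g_k^{(M)}=c_k+\gamma_k\Big(\frac vm+\sum_{i=1}^M\frac1{a_k-z_i}\Big).\tag{9}$$
We thus know $g(n,\kappa)$ on a sequence of points tending to $\kappa=0$. To extrapolate, we need a disc of analyticity of known size.

## 4. Analytic techniques.

The first tool is a version, for commuting operators, of the usual estimate of the radius of a perturbation series [21]. The point is to lose no factor depending on $N$. Let $X_k$ stand for $W_k$ or for $x_k^2$, with $\sum X_k^2\le w^2$. Suppose that $f=f(n)$, with unit eigenfunction $\psi$, is at distance at least $d$ from the other joint eigenvalues of its sector.

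Let $Q$ be the projection on $\psi^\perp$. Define $R_k$ to be $(F_k-f_k)/\sum_l(F_l-f_l)^2$ on $\psi^\perp$ and zero on $\psi$. In the eigenbasis one checks that
$$\sum_kR_k(F_k-f_k)=Q,\qquad\Big\|\sum_kR_k\chi_k\Big\|^2\le d^{-2}\sum_k\|\chi_k\|^2$$
for any vectors $\chi_k$. For $\varphi\perp\psi$, set
$$\alpha_k(\varphi)=\langle\psi,X_k(\psi+\varphi)\rangle,\qquad T(\varphi)=\sum_kR_k\big[\alpha_k(\varphi)\varphi-QX_k(\psi+\varphi)\big].$$
We have $|\alpha|^2+\sum_k\|QX_k(\psi+\varphi)\|^2\le w^2(1+\|\varphi\|^2)$. The Cauchy–Schwarz inequality then gives
$$\|T(\varphi)\|\le\frac wd\,(1+\|\varphi\|^2).$$
For complex $\epsilon$ with $|\epsilon|<d/(2w)$, the holomorphic map $\epsilon T$ sends the open unit ball into a ball of smaller radius. By the Earle–Hamilton theorem [22], such a map has a unique fixed point $\varphi_\epsilon$, to which its iterates converge. The iterates of $0$ are uniformly bounded polynomials in $\epsilon$, so $\varphi_\epsilon$ is holomorphic by Vitali's theorem. Hence $\mu(\epsilon)=\epsilon\,\alpha(\varphi_\epsilon)$ is holomorphic, with
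$$|\mu(\epsilon)|\le\sqrt2\,w|\epsilon|\qquad\text{for }|\epsilon|<\frac d{2w}.\tag{10}$$

Now let $\epsilon$ be real, with $|\epsilon|<d/(2\sqrt2\,w)$. Since $\sum_k\|(F_k+\epsilon X_k-f_k)\psi\|^2\le w^2\epsilon^2$, the perturbed system has a joint eigenvalue $g$ with $|g-f|\le w|\epsilon|$. Its unit eigenfunction $\chi$ satisfies $\sum_k\|(F_k-f_k)\chi\|^2\le4w^2\epsilon^2$, so $\|Q\chi\|<1/\sqrt2$. Thus $\chi$ is proportional to some $\psi+\varphi$ with $\varphi\perp\psi$ and $\|\varphi\|<1$.

Projecting the eigenvalue equations on $\psi$ gives $g-f=\epsilon\alpha(\varphi)$. Applying $R_k$ to them and summing gives $\varphi=\epsilon T(\varphi)$, so $\varphi=\varphi_\epsilon$. Since labels are constant along continuous families, *for these real $\epsilon$ the perturbed eigenvalue with label $n$ is $f+\mu(\epsilon)$.* Some $d>0$ always exists, so we already obtain
$$g^{(M)}\to f(n)\qquad(M\to\infty).\tag{11}$$

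The second tool is a maximum principle, which will supply an explicit $d$. Let $z$ and $\tilde z$ be the equilibria with labels $n\ne\tilde n$ and the same $M$, $v$, $\sigma$. Set
$$U(t)=\#\{i:\tilde z_i>t\}-\#\{i:z_i>t\},\qquad U_k=U(a_k)=\sum_{j\ge k}(\tilde n_j-n_j).$$
In particular $U_N=0$. We claim that *$\min_kU_k\le U(t)\le\max_kU_k$ for every real $t$.*

By symmetry it suffices to prove the lower bound. With $r=-\min U_k\ge0$, it follows from $\tilde z_i\ge z_{i+r}$ for $1\le i\le M-r$. Suppose that this fails, and choose $i$ maximizing $z_{i+r}-\tilde z_i>0$. We compare the left side of (8) at $z_{i+r}$ with that at $\tilde z_i$.

No $a_k$ lies between these two points, since it would have $U_k\le(i-1)-(i+r)<-r$. As $p$ decreases between its poles, $p(z_{i+r})<p(\tilde z_i)$. For $j\ne i$ and $j\le M-r$, maximality gives $z_{i+r}-z_{j+r}\ge\tilde z_i-\tilde z_j$. Both sides have the same sign, so their inverses are in the opposite order. Finally, the unpaired points $z_1,\dots,z_r$ contribute negatively at $z_{i+r}$, and the last $r$ points of $\tilde z$ contribute positively at $\tilde z_i$. The left side of (8) is thus strictly smaller at $z_{i+r}$ than at $\tilde z_i$. Both vanish, and this contradiction proves the claim.

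Summing the elementary identity
$$\frac1{a-z}=\int_{\mathbb R}\frac{\mathbf 1_{z>t}-\mathbf 1_{z>a}}{(t-a)^2}\,dt$$
over the charges, we get from (9)
$$\tilde g_k^{(M)}-g_k^{(M)}=\gamma_k\int_{\mathbb R}\frac{U(t)-U_k}{(t-a_k)^2}\,dt.\tag{12}$$
Choose $k$ with $U_k$ maximal and $l$ with $U_l$ minimal, so that $U_k-U_l\ge1$. Each of the two integrands has a constant sign, and $\gamma_k,\gamma_l\ge1/2$. Hence
$$|\tilde g_k^{(M)}-g_k^{(M)}|+|\tilde g_l^{(M)}-g_l^{(M)}|\ge\frac12\int_{\mathbb R}\frac{(U_k-U_l)\,dt}{\max\{(t-a_k)^2,(t-a_l)^2\}}=\frac{2(U_k-U_l)}{|a_k-a_l|}\ge\frac2L.$$
By (11), this inequality passes to the Neumann spectrum. It extends to $v=0$ by continuity. It extends to $v<0$ through $a_k\to L-a_k$, which turns $F_k(v)$ into $-F_k(-v)$. We conclude that *for every $N$ and every real $v$, two distinct states of the same sector satisfy*
$$|f(n)-f(\tilde n)|\ge\frac{\sqrt2}L.\tag{13}$$
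The constant is optimal. For $N=2$ and $v=0$, the states $1$ and $x_1^2-x_2^2$ have eigenvalues $(0,0)$ and $(-1/L,1/L)$.

## 5. The spectrum.

We apply (10) to $X_k=W_k$, with $d=\sqrt2/L$ and, by (4), $w=L/(2\sqrt2)$. The function $\mu$ is holomorphic for $|\kappa|<2/L^2$ and bounded there by $1/L$. It equals $g(n,\kappa)-f(n)$ for $0\le\kappa\le1/L^2$.

Interpolate $\mu$ by a polynomial of degree $K-1$ at distinct points $\kappa_j=v^2/m_j^2\le1/L^2$. Hermite's formula gives the error at the origin as
$$\frac1{2\pi i}\oint\frac{\mu(\zeta)}\zeta\prod_{j=1}^K\frac{\kappa_j}{\kappa_j-\zeta}\,d\zeta.$$
Letting the radius of the circle tend to $2/L^2$, we bound its norm by $L^{-1}\prod_j(\kappa_jL^2)$. The values of $g$ at the nodes are given by (9). Writing out the Lagrange weights, we reach our main result.

*Let $N\ge2$, $v>0$, the parities $\sigma$ and the label $n$ be arbitrary. Choose distinct integers $M_1,\dots,M_K\ge|n|$ such that $m_j=2M_j+\Gamma\ge vL$. Let $g^{(M_j)}$ be given by (9) at the minimum of (7). Then*
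$$\boxed{\ \Bigg|\,f(n)-\sum_{j=1}^Kg^{(M_j)}\prod_{i\ne j}\frac{m_j^2}{m_j^2-m_i^2}\,\Bigg|\le\frac1L\prod_{j=1}^K\Big(\frac{vL}{m_j}\Big)^2.\ }\tag{14}$$

With the $M_j$ in increasing order we have $m_j\ge2j-1$, so the error is at most
$$\frac{(vL)^{2K}}{L\,\big((2K-1)!!\big)^2}.$$
This bound involves neither the dimension, nor the state, nor the distances between neighbouring $a_k$. The limit $K\to\infty$ is an exact expression for every joint eigenvalue.

As a check, take the ground state for $N=2$, $L=1$, $v\le1$, with $M_1=0$ and $M_2=1$. Equation (8) is then quadratic, and (14) gives
$$E\simeq\frac v2+\frac9{16}\Big(1-\sqrt{1+4v^2/9}\Big)=\frac v2-\frac{v^2}8+\frac{v^4}{72}+\cdots$$
The Mathieu series [23, §28.6] is $v/2-v^2/8+7v^4/512+\cdots$.

It follows from (14) that *for rational data, $f(n)$ can be computed within $2^{-b}$ in a time polynomial in $N$, $|n|$, $vL$, $b$ and the length of the data.* Indeed, take consecutive $M_j$ starting from $|n|+\lceil vL\rceil$. Each factor of the product in the bound is at most $1/4$, so polynomially many terms suffice. The weights are rationals of polynomial length.

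It remains to locate each equilibrium. Write "poly" for a polynomial bound, and let $Z=\sum_i(L-z_i)$. All the distances in (7) are at most $L+Z$, so
$$Y\ge2\lambda(Z-ML)-M(M-1+\Gamma)\log(L+Z).$$
An equally spaced configuration has $Y\le\mathrm{poly}$. At the minimum we therefore have $Z\le2^{\rm poly}$, and then all distances exceed $2^{-\rm poly}$. These bounds define a rational polytope on which $Y$ is $2^{\rm poly}$-Lipschitz, with Hessian at least $2^{-\rm poly}$. The ellipsoid method [24] finds the minimum, hence (9), to the required accuracy in polynomial time.

We can also take $X_k=x_k^2$ and $w=1$ in (10), at any real $v$. The resulting discs cover a strip, so *every $f(n)$ is holomorphic in $v$ for*
$$|\mathrm{Im}\,v|<\frac1{\sqrt2\,L}.\tag{15}$$
On the real axis $df_k/dv=\langle\psi,x_k^2\psi\rangle$, whence $|df/dv|\le1$. By (13), after a step in $v$ shorter than $1/(\sqrt2L)$, the nearest joint eigenvalue of the sector has the same label. This gives an explicit step size for the continuation used in [6].

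## 6. Crossings and doublets.

We now compare the energies $E$ and $\tilde E$ of two labels $n\ne\tilde n$ in one sector. Suppose first that all $U_k\ge0$. Then $U\ge0$ everywhere, for each $M$.

For $t>L$, the elementary solutions have logarithmic derivatives $P_M=\lambda+\sum_i(t-z_i)^{-1}$, which are positive and decreasing. As in (12),
$$\tilde P_M(t)-P_M(t)=\int_{-\infty}^L\frac{U(s)\,ds}{(t-s)^2}.$$
Hence $(t-L)^2(\tilde P_M-P_M)$ is nonnegative and nondecreasing. Normalize the solutions by $\Phi(L)=1$, so that $\Phi\ge1$ for $t\ge L$. By (11), they converge there, locally uniformly with their derivatives, to the solutions with $\kappa=0$. The limiting logarithmic derivatives $P$ and $\tilde P$ inherit these sign and monotonicity properties in the weak sense.

The difference $D=\tilde P-P$ is not identically zero, since $\tilde f\ne f$. So $D\ge c/t^2$ at large $t$ for some $c>0$, and $D'\ge-2D/(t-L)$. Equation (6) gives $P'+P^2+pP=v/t+O(t^{-2})$. Since $P'\le0$, this forces $P\ge\frac12\sqrt{v/t}$ at large $t$. Subtracting the two Riccati equations, we find at large $t$
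$$\sum_k\frac{\tilde f_k-f_k}{t-a_k}=D'+(P+\tilde P+p)D\ge\Big(P-\frac2{t-L}\Big)D\ge c'\,t^{-5/2},$$
with $c'>0$. The left side is $(\tilde E-E)t^{-2}+O(t^{-3})$. Therefore
$$U_k\ge0\ \text{ for all }k\quad\Longrightarrow\quad\tilde E>E.\tag{16}$$

For the converse we need the oscillator limit, described for $N=3$ in [7], with a proof that it carries the right labels. Fix $a$, $\sigma$, $n$ and put $\nu_k=2n_{k-1}+\sigma_k$. We show that, as $v\to\infty$,
$$f_k(n)=\big(\nu_k+\tfrac12\big)\sqrt{v/a_k}+O(1),\qquad k\ge2.\tag{17}$$
Let $h_\nu$ be the Hermite functions normalized in $L^2(\mathbb R)$. Near the pole $x_1=1$, take the function $\prod_{k\ge2}h_{\nu_k}\big((4va_k)^{1/4}x_k\big)$. Cut it off, and extend it to the other pole with parity $\sigma_1$. In the coordinates $x_2,\dots,x_N$, the operator $F_k$ differs from $vx_k^2-\partial_k^2/(4a_k)$ by terms of the types $x^2\partial^2$ and $x\partial$, which are $O(1)$ on this function. Some joint eigenvalue of the sector therefore has the form (17). We must count its zeros.

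On $I_{k-1}$, put $t=a_k-\beta_k\xi^2$ with $\beta_k=\frac12\sqrt{a_k/v}$, and write
$$q=\frac1t\Big(v-\sum_{l\ge2}\frac{a_lf_l}{a_l-t}\Big).\tag{18}$$
For bounded $\xi$, eq. (5) tends to $\Psi_{\xi\xi}=(\xi^2-2\nu_k-1)\Psi$. We can thus normalize $\Psi$ on this interval so that it tends to $h_{\nu_k}(\xi)$, locally in $C^1$.

For $\xi\ge S_0$, a large constant, the terms $l\ge k$ of the sum in (18) total at most $v/2$, and those with $l<k$ increase $q$. This gives $G:=|A|q\ge c\sqrt v$ up to the endpoint $a_{k-1}$. Near that endpoint, for $k\ge3$, the bound comes from the term $l=k-1$. Since $\Psi_{uu}=G\Psi$ with a Neumann or Dirichlet condition at $a_{k-1}$, there are no interior zeros in this region. The zeros in $I_{k-1}$ thus correspond to the $n_{k-1}$ positive zeros of $h_{\nu_k}$, which proves (17).

Moreover, with $u$ measured from $a_{k-1}$, the ratio $|\Psi|/\cosh(c^{1/2}v^{1/4}u)$ is nondecreasing in this region. The distance to $a_k$ in the variable $u$ is comparable to $v^{-1/4}\xi$. On all of $I_{k-1}$ we therefore have, with positive constants independent of $v$,
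$$|\Psi|\le Ce^{-c'\xi}.\tag{19}$$

From (17), a summation by parts gives
$$\tilde E-E=2\sqrt v\,\sum_{k<N}U_k\big(\sqrt{a_{k+1}}-\sqrt{a_k}\big)+O(1).$$
The differences of square roots can be any positive numbers. If the $U_k$ take both signs, so does $\tilde E-E$ as $a$ and $v$ vary. By (14) the energies are locally uniform limits of continuous functions of $(a,v)$, so they must coincide somewhere. Together with (16), this proves the following criterion.

*Two distinct levels of equal parities cross, for some $a$ and some $v>0$, if and only if the sums $\sum_{j\ge k}(\tilde n_j-n_j)$ take both signs. Otherwise the level with the larger sums lies strictly above the other for all $a$ and all $v>0$.*

For $N=3$ the sums are $|\tilde n|-|n|$ and $\tilde n_2-n_2$. In particular, two levels of equal parities issued from the same multiplet at $v=0$ never meet again.

There remain the doublets. Let $\Psi_+$ and $\Psi_-$ correspond to $\sigma_1=0$ and $\sigma_1=1$, all other quantum numbers being equal, and normalize them as above. Put $e_l=a_l(f_l^--f_l^+)$, so that $E_--E_+=\sum_{l\ge2}e_l$. Green's formula on $I_{k-1}$, with (18), gives
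$$\sum_{l\ge2}J_{kl}\,e_l=B\,\delta_{k2},\qquad J_{kl}=\int_{I_{k-1}}\frac{\Psi_+\Psi_-\sqrt{|A|}}{t\,(a_l-t)}\,dt,$$
where $B$ is the value of $\Psi_+\partial_u\Psi_-$ at $t=0$. By (19) and dominated convergence, $J_{kk}\sim\sqrt{\beta_k|A'(a_k)|}/a_k$. This is of order $v^{-1/4}$, whereas $J_{kl}=O(v^{-3/4})$ for $l\ne k$. Hence
$$E_--E_+\sim\frac{a_2B}{\sqrt{\beta_2|A'(a_2)|}}.\tag{20}$$

To find $B$ we use the Liouville–Green theorem [25, Ch. 6, Thm 2.1]. For $G>0$, the equation $\Psi_{uu}=G\Psi$ has solutions $G^{-1/4}e^{\pm\int\sqrt G\,du}(1+\varepsilon)$, where $|\varepsilon|$ and $\frac12G^{-1/2}|\varepsilon_u|$ are at most $e^{\mathcal V/2}-1$, with
$$\mathcal V=\int G^{-1/4}\,\big|(G^{-1/4})_{uu}\big|\,du.$$
We apply it on $I_1$, between $t=0$ and the point $t_S$ where $\xi=S$, with $S$ large and fixed. If $\rho$ is the distance to $a_2$ in the variable $u$, then $G\asymp v\rho^2$, $G_u=O(v\rho)$ and $G_{uu}=O(v)$ on this range. So $\mathcal V=O(S^{-2})$.

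Below, $\simeq$ allows a relative error $O(S^{-2})+o(1)$ as $v\to\infty$. Since $G_u=0$ at $t=0$, the solutions $\Psi_+$ and $\Psi_-$ follow the hyperbolic cosine and sine of the phase. Evaluating their product at $t_S$, we get
$$B\simeq4\sqrt{G(t_S)}\;h_{\nu_2}(S)^2\,e^{-\theta_+-\theta_-},\qquad\theta_\pm=\int_0^{t_S}\sqrt{q_\pm}\,dt,\tag{21}$$
where
$$G(t_S)\simeq\frac{|A'(a_2)|S^2}{4\beta_2},\qquad h_\nu(S)^2\simeq\frac{2^\nu S^{2\nu}e^{-S^2}}{\nu!\sqrt\pi}.$$
We expand the square root of (18) to first order. The quadratic remainder contributes $O(S^{-2})$ to $\theta_\pm$, and the error in (17) contributes $O(v^{-1/2}\log v)$. Thus
$$2\theta_\pm=4\sqrt{vt_S}-\sum_{l\ge2}\big(\nu_l+\tfrac12\big)\log\frac{\sqrt{a_l}+\sqrt{t_S}}{\sqrt{a_l}-\sqrt{t_S}}+O(S^{-2})+o(1).\tag{22}$$
With $\eta=\sqrt{va_2}$, the first term is $4\eta-S^2+o(1)$, and the ratio for $l=2$ is asymptotic to $8\eta/S^2$. When (21) and (22) are inserted in (20), $S$ cancels from the leading term. Letting first $v$ and then $S$ tend to infinity, we find that *for fixed $a$ and fixed quantum numbers, in any dimension, the splitting as $v\to\infty$ is*
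$$E_--E_+\sim\frac{(16\eta)^{\nu_2+3/2}\,e^{-4\eta}}{4\sqrt{2\pi}\;\nu_2!}\prod_{k=3}^N\left(\frac{\sqrt{a_k}+\sqrt{a_2}}{\sqrt{a_k}-\sqrt{a_2}}\right)^{\nu_k+1/2}.\tag{23}$$
For $N=2$ the product is empty, and we recover the classical band width of the Mathieu equation [23, §28.8].

## 7. Conclusion.

Stieltjes' electrostatics, which solves the Neumann model at zero coupling, determines its whole spectrum at every coupling through formula (14). The maximum principle behind this formula also gives the optimal gap and decides which levels of a sector can cross. The crossing criterion does not count the crossings at fixed $a$, and does not compare different sectors. Both questions remain open, as does a version of (23) uniform in the limit $a_3\to a_2$, where the tunneling paths form a continuous family.
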